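\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\underline{Step #1:} #2}}

\title{The local limit law of the longest increasing subsequence\\ of Brownian separable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_n$ be a permutation of size $n$ sampled from the Brownian separable permuton of parameter $p\in(0,1)$. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues proved that $\LIS(\sigma_n)/n^\alpha$ converges, for an explicit $\alpha=\alpha(p)$, to a random variable $X$ whose law they left undetermined. We prove the local limit theorem
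\[
\sup_{k\ge1}\big|n^\alpha\,\PP(\LIS(\sigma_n)=k)-f(k/n^\alpha)\big|=O(n^{-\eps})
\]
for some $\eps>0$, where $f$ is the smooth positive density of $X$. The approximation remains correct on the logarithmic scale in the whole range $1\ll k\ll n$. We express $f$ and $\EE[X]$ as convergent series built from two explicit recursions, and we find asymptotic equivalents of $f$ at $0$ and at $\infty$. In particular, the law of $X$ determines $p$. The same results hold for the largest clique of a graph sampled from the Brownian cographon.
\end{abstract}

\tableofcontents

\section{Introduction}

In a permutation $\sigma_n$ of size $n$ sampled from the Brownian separable permuton, the longest increasing subsequence has length $\LIS(\sigma_n)\sim Xn^\alpha$, where $\alpha$ is explicit and $X$ is random. This is the main theorem of Adhikari, Borga, Budzinski, Da Silva and S\'enizergues~\cite{ABBDS}. About the law of $X$, it says that $X$ is positive, finite and not constant. This paper answers two questions that it leaves open:
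\begin{itemize}
\item What is the probability that $\LIS(\sigma_n)$ equals a given integer $k$?
\item What is the law of $X$? Does it have a density, what are its mean and its tails, and does it determine the parameter of the permuton?
\end{itemize}
The questions about $X$ are raised in \cite[Sections 1.1 and 1.3]{ABBDS}.

\subsection{Local limit theorem for the length of the longest increasing subsequence}

The \textbf{Brownian separable permuton} of parameter $p\in(0,1)$ is a random probability measure on the unit square; it first appeared, for $p=1/2$, in \cite{BBFGP}. The permutation $\sigma_n$ records the relative order of $n$ conditionally independent points drawn from this measure. We only need a description of $\LIS(\sigma_n)$ by trees, recalled in Section~\ref{s:strategy}.

Throughout, $\bp=1-p$, and $\theta=\frac1{2\alpha}$ is the unique solution in $(1/2,1)$ of
\begin{equation}\label{e:theta}
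p\,\frac{\Gamma(1-\theta)^2}{\Gamma(1-2\theta)}+\bp=0.
\end{equation}
By the duplication formula, this is the equation defining $\alpha$ in \cite{ABBDS}.

\begin{thm}[Local limit theorem]\label{t:llt}
For every $p\in(0,1)$, the variable $X$ has a positive $C^\infty$ density $f$ on $(0,\infty)$. Moreover, writing $x=k/n^\alpha$, the following hold.
\begin{enumerate}
\item[(a)] There is $\eps>0$ such that
\[
\sup_{k\ge1}\big|n^\alpha\,\PP(\LIS(\sigma_n)=k)-f(x)\big|=O(n^{-\eps}).
\]
\item[(b)] If $k\to\infty$, $k/n\to0$, and $x$ tends to $0$ or to $\infty$, then
\[
\log\big(n^\alpha\,\PP(\LIS(\sigma_n)=k)\big)\sim\log f(x).
\]
\end{enumerate}
\end{thm}

Two recursions describe $f$. The first one fixes the scale. Let $Q_0=1$ and, for $k\geq1$, let $Q_k$ be the positive solution of
\begin{equation}\label{e:Qrec}
p\sum_{i=0}^kQ_iQ_{k-i}+\bp\sum_{i=0}^kQ_i^2=1.
\end{equation}
The second one fixes the shape. Put $\beta_j=(2j-1)\theta$ and $a_0=1$, and define $a_j$ for $j\ge1$ by
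\begin{equation}\label{e:arec}
\sum_{i+l=j}\gamma_{i,l}\,a_ia_l=-\mathbf 1_{j=1},\qquad
\gamma_{i,l}=\bp+p\,\frac{\Gamma(1+\beta_i)\Gamma(1+\beta_l)}{\Gamma(1+\beta_i+\beta_l)}.
\end{equation}
This determines $a_j$ because $\gamma_{0,j}>0$. Finally, set
\[
m_j=(1-2j)a_j,\qquad e_n=\sum_{j=0}^n(-1)^j\binom nj m_j,
\]
and let $\mathcal L_n(u)=\sum_{j=0}^n\binom nj(-u)^j/j!$ be the $n$-th Laguerre polynomial.

\begin{thm}[The law of $X$]\label{t:law}
The limit $A=\lim_k k^\theta Q_k$ exists in $(0,\infty)$, and
\begin{equation}\label{e:moments}
\EE\big[X^{(1-2j)\theta}\big]=\sqrt\pi\,j!\,m_j\,A^{1-2j}\qquad\text{for all }j\ge0.
\end{equation}
The numbers $e_n$ decay faster than any power of $n$. With $u=A^2x^{-2\theta}$, we have
\begin{align*}
f(x)&=2\theta\sqrt\pi\,A^3\,x^{-1-3\theta}\,e^{-u}\sum_{n\ge0}e_n\mathcal L_n(u),\\
\EE[X]&=\sqrt\pi\,A^{2\alpha}\,\frac{\Gamma(\frac32-\alpha)}{\Gamma(\alpha-\frac12)}\sum_{n\ge0}\frac{\Gamma(n+\alpha-\frac12)}{n!}\,e_n.
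\end{align*}
\end{thm}

For example, the cases $j=0,1$ of \eqref{e:moments} give
\[
\EE[X^\theta]\,\EE[X^{-\theta}]=\frac{\pi}{2\,(\bp+p\pi\theta/\sin\pi\theta)}.
\]

\begin{thm}[The tails of $X$]\label{t:tails}
Let $\rho/A^2$ be the radius of convergence of $\sum_j m_jz^j$. Then $0<\rho<\infty$, and
\begin{align}
f(x)&\sim C_-\,x^{-(1+\theta)(1+2\theta)}\exp\big(-\rho\,x^{-1/\alpha}\big)&&\text{as }x\to0,\label{e:left}\\
f(x)&\sim C_+\,x^{\frac{2\alpha-1}{2-2\alpha}}\exp\big(-c_+\,x^{1/(1-\alpha)}\big)&&\text{as }x\to\infty.\label{e:right}
\end{align}
Here $C_+$ is a positive constant,
\[
C_-=\frac{2\theta\sqrt\pi\,A\,(2\theta\rho)^{1+\theta}}{\Gamma(1+\theta)\,|\cos\pi\theta|},\qquad
c_+=(1-\alpha)\,(\alpha^\alpha\kappa)^{1/(1-\alpha)},
\]
and $\kappa\in(0,\infty)$ is characterized in Lemma~\ref{l:kappa}.
\end{thm}

Either tail determines $\alpha$, and hence $p$ by \eqref{e:theta}. So the laws of $X$ for different parameters are distinct, even up to a change of scale.

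The study of $\LIS(\sigma_n)$ began with the bound $o(n)$ of \cite{BBDFGMP}, followed by the power-law bounds of \cite{BDG}. The strongest earlier result that we know of is the following; see also the survey \cite{BFW}.

\begin{thm}[{\cite[Theorem 1.1]{ABBDS}}]\label{t:prev}
For every $p\in(0,1)$, the ratio $\LIS(\sigma_n)/n^\alpha$ converges almost surely to a non-deterministic random variable $X\in(0,\infty)$, which is a function of the permuton.
\end{thm}

\subsection{Local limit theorem for the largest clique and independent set}

Let $G_n$ be a graph on $n$ vertices sampled from the \textbf{Brownian cographon} of parameter $p$. By \cite[Section 1.2]{ABBDS}, its clique number has the law of $\LIS(\sigma_n)$, and its independence number has the same law with $1-p$ in place of $p$. This gives the following.

\begin{cor}[Cliques and independent sets]
Theorem~\ref{t:llt} holds for the clique number of $G_n$, with the density described in Theorems~\ref{t:law} and~\ref{t:tails}. With $p$ replaced by $1-p$, it holds for the independence number of $G_n$.
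\end{cor}

\subsection{Some open questions and additional comments}

\paragraph{Comparison with the height of a tree.}
The classical model for these statements is the local limit theorem of Flajolet, Gao, Odlyzko and Richmond for the height of a binary tree \cite{FGOR}. As in their result, we get an asymptotic equivalent in a logarithmic window: Theorems~\ref{t:llt}(a) and~\ref{t:tails} give $\PP(\LIS(\sigma_n)=k)\sim n^{-\alpha}f(x)$ for $(c\log n)^{-\alpha}\le x\le(c\log n)^{1-\alpha}$, if $c>0$ is small.

\paragraph{What is not determined here.}
We do not find the best $\eps$ in Theorem~\ref{t:llt}(a). Beyond the window above, we only determine the logarithm of the probability. The constants $A$, $\rho$ and $\kappa$ are determined by \eqref{e:Qrec} and \eqref{e:arec}, but we have no closed form for them.

\section{Proof strategy}\label{s:strategy}

\subsection{Signed trees and the two external inputs}

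Let $T_n$ be a uniform plane binary tree with $n$ leaves whose nodes carry independent signs, equal to $\oplus$ with probability $p$ and to $\ominus$ otherwise. A set of leaves is \textbf{positive} if any two of them branch at a $\oplus$ node. Let $L_n$ be the largest size of a positive set in $T_n$. This size is computed by adding the values of the two subtrees at a $\oplus$ node, and by taking their maximum at a $\ominus$ node.

We couple the trees by R\'emy's algorithm, so that $T_{n-1}$ arises from $T_n$ by deleting a uniform leaf. Then $(L_n)_n$ has the law of $(\LIS(\sigma_n))_n$; see \cite[Sections 2.1 and 3.2]{ABBDS}. In particular $L_n-L_{n-1}\in\{0,1\}$.

Let $T$ be a critical binary Galton--Watson tree, signed in the same way. We write $N$ for its number of leaves, $L$ for its largest size of a positive set, and $K=K(T)$ for the number of leaves that lie in \emph{every} positive set of size $L$. Given $N=n$, the tree $T$ has the law of $T_n$.

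We use two results of \cite{ABBDS}. One is Theorem~\ref{t:prev}. The other is \cite[Theorem 9.1]{ABBDS}: for some $\eps_0\in(0,1)$,
\begin{equation}\label{e:input}
\EE\big[\,|K/k-\alpha|\ \big|\ L=k\big]=O(k^{-\eps_0}).
\end{equation}

\subsection{Outline of the argument}

\paragraph{Exchanging the two conditionings.}
Instead of $L$ given $N$, we study $N$ given $L=k$. Its characteristic function satisfies a recursion, from which an induction extracts an integrable bound. This gives Theorem~\ref{t:llt}(a) in Section~\ref{s:llt}.

\paragraph{A closed equation.}
The recursion can be summed into a quadratic identity that survives in the scaling limit. It yields the moments \eqref{e:moments} and an equation of fractional Riccati type for a Laplace transform (Section~\ref{s:law}). The right tail of $f$ comes from a square-root singularity in this equation (Section~\ref{s:right}). The left tail comes from its blow-up (Section~\ref{s:left}).

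\paragraph{Back to finite trees.}
In Section~\ref{s:dev} we show that the discrete model has the same critical exponential moments as the limit. This gives the upper bounds in Theorem~\ref{t:llt}(b). The lower bounds come from gluing trees.

\paragraph{Origin of the tools.}
The tree $T$, the recursion \eqref{e:q} at $z=1$, and the link between $K$ and leaf deletion are from \cite{ABBDS}. So is the idea of comparing this recursion with test sequences, which is inspired there by \cite{AC}. The decomposition in Section~\ref{s:dev} is the discrete form of one due to Aldous \cite{Aldous}, and is also used in \cite{ABBDS}. For power series solutions and blow-up of related Volterra equations, see \cite{GGP,RO}; we use no result from these two papers.

\section{Notation and preliminary results}\label{s:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $p$ and on parameters already fixed. Counting binary trees gives $\EE[z^N]=1-\sqrt{1-z}$ and
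\[
r_n:=\PP(N=n)=\frac{2^{1-2n}}{n}\binom{2n-2}{n-1}=\frac{1+O(1/n)}{2\sqrt\pi\,n^{3/2}},\qquad \PP(N\ge n)=2nr_n.
\]
We set
\[
q_k(z)=\EE[z^N;L=k],\qquad Q_k(z)=1-\sum_{i=1}^kq_i(z),\qquad D_k(z)=p+\bp\,\frac{Q_{k-1}(z)+Q_k(z)}2.
\]
We abbreviate $q_k=q_k(1)$ and $Q_k=Q_k(1)=\PP(L>k)$. The next lemma shows that this agrees with \eqref{e:Qrec}.

\begin{lem}[Two forms of the recursion]
If $k\ge1$ and $\EE[|z|^N;L\le k]<\infty$, then
\begin{gather}
2D_k(z)q_k(z)=z\mathbf 1_{k=1}+p\sum_{0<i<k}q_i(z)q_{k-i}(z),\label{e:q}\\
p\sum_{i=0}^kQ_i(z)Q_{k-i}(z)+\bp\sum_{i=0}^kQ_i(z)^2=1+k(1-z).\label{e:Q}
\end{gather}
\end{lem}

\begin{proof}
In this proof we omit the argument $z$. Write $F_k=1-Q_k$, let $*$ denote convolution in $k\ge0$, and let $\nabla$ denote the backward difference. Splitting $T$ at the root gives
\[
2F_k=z+\bp F_k^2+p\sum_{i+j\le k}q_iq_j\qquad(k\ge1).
\]
Taking differences proves \eqref{e:q}. The last sum equals $\nabla(F*F)_k=1-2Q_k+\nabla(Q*Q)_k$. Hence $p\nabla(Q*Q)_k+\bp Q_k^2=1-z$ for $k\ge1$. Summing over $k$ proves \eqref{e:Q}.
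\end{proof}

Let $\tau_k=\min\{n:L_n=k\}$, so that $\tau_k\ge k$. Deleting a leaf lowers $L_n$ exactly when that leaf belongs to every largest positive set. Therefore, for $k\ge2$,
\begin{equation}\label{e:tau}
n\,\PP(\tau_k=n)=\EE[K(T_n);L_n=k].
\end{equation}

\begin{lem}[Pure power laws]\label{l:power}
There is $A\in(0,\infty)$ such that $Q_k=Ak^{-\theta}(1+O(k^{-\eps_0}))$ and $q_k=\theta Ak^{-1-\theta}(1+O(k^{-\eps_0}))$.
\end{lem}

\begin{proof}
Multiply \eqref{e:tau} by $r_n$ and sum. Since $nr_n=\frac12\PP(N\ge n)$, we get $\EE[K;L=k]=\frac12Q_{k-1}$. By \eqref{e:input}, $q_k/Q_{k-1}=\theta/k+O(k^{-1-\eps_0})$. Now multiply the positive ratios $Q_k/Q_{k-1}=1-q_k/Q_{k-1}$.
\end{proof}

For $k\ge2$, equation \eqref{e:q} shows that $\varpi_k(i)=pq_iq_{k-i}/(2D_k(1)q_k)$ is a probability distribution on $\{1,\dots,k-1\}$, invariant under $i\mapsto k-i$. By Lemma~\ref{l:power}, $\varpi_k(i)\asymp i^{-1-\theta}$ for $i\le k/2$. The generating function $\phi_k(z)=q_k(z)/q_k$ of $N$ given $L=k$ satisfies
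\begin{equation}\label{e:phi}
\phi_k(z)=\frac{D_k(1)}{D_k(z)}\sum_{0<i<k}\varpi_k(i)\,\phi_i(z)\,\phi_{k-i}(z),\qquad p\le D_k(1)\le1.
\end{equation}

\begin{lem}[A first exponential moment]\label{l:exp}
For all $k,n\ge1$, we have $\EE[(1+Q_k^2)^N-1;L\le k]\le Q_k$ and $\PP(L_n\le k)\le C\exp(-cn/k^{2\theta})$.
\end{lem}

\begin{proof}
Let $E_d$ be the expectation restricted to trees of height at most $d$, so that $E_0=Q_k^2/2$. If $L\le k$, the same holds in both subtrees of the root. Hence
\[
E_{d+1}\le\tfrac12Q_k^2+(1-Q_k)E_d+\tfrac12E_d^2,
\]
and $E_d\le Q_k$ by induction. Keeping only $n/2\le N\le n$ gives
\[
\big((1+Q_k^2)^{n/2}-1\big)\,\PP(L_n\le k)\le C\sqrt n\,Q_k,
\]
which implies the second bound.
\end{proof}

\section{The local limit theorem via Fourier inversion}\label{s:llt}

\begin{lem}[Decay in the unit disc]\label{l:decay}
For all $k\ge1$ and $|z|\le1$, we have $|\phi_k(z)|\le C\exp(-ck|1-z|^\alpha)$.
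\end{lem}

\begin{proof}
We may assume that $z=e^\zeta\neq1$ with $|\operatorname{Im}\zeta|\le\pi$. Let $n_0=\max(1,\lfloor1/|\zeta|\rfloor)\asymp|1-z|^{-1}$. Then $1-\re z^n\ge c$ for $n_0/2\le n\le n_0$. By tightness of $L_n/n^\alpha$, there is an integer $m\asymp n_0^\alpha$ with $\PP(L_{n_0}\le m)\ge1/2$. For $k>m$ we get
\[
\re D_k(z)-D_k(1)\ge\bp\,\EE[1-\re z^N;L\le m]\ge cn_0^{-1/2}\ge cm^{-\theta}.
\]
The function $\psi(k)=(k/m-1)_+$ satisfies
\begin{equation}\label{e:psi}
0\le\psi(k)-\psi(i)-\psi(k-i)\le\min(i,k-i,m)/m.
\end{equation}
The right side has mean at most $Cm^{-\theta}$ under $\varpi_k$. So for a small constant $\eta>0$ and all $k>m$,
\[
\sum_i\varpi_k(i)\,e^{\eta(\psi(k)-\psi(i)-\psi(k-i))}\le1+C\eta m^{-\theta}\le|D_k(z)|/D_k(1).
\]
Since $|\phi_k(z)|\le1$ for $k\le m$, induction in \eqref{e:phi} gives $|\phi_k(z)|\le e^{-\eta\psi(k)}$ for all $k$.
\end{proof}

Let $Y_k$ have the law of $N/k^{2\theta}$ given $L=k$. For $y$ in the lattice $k^{-2\theta}\mathbb Z$, put $h_k(y)=k^{2\theta}\PP(Y_k=y)$.

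\begin{prop}[Local limit theorem for the size]\label{p:size}
We have $\EE[X^\theta]=\sqrt\pi A$, and $Y_k$ converges in law to the variable $Y$ defined by
\begin{equation}\label{e:Y}
\EE[\varphi(Y)]=\EE[X^\theta\varphi(X^{-2\theta})]/(\sqrt\pi A).
\end{equation}
This variable has a smooth density $h$ on $\mathbb R$, bounded together with each of its derivatives, and $\sup_y|h_k(y)-h(y)|=O(k^{-\eps_0/10})$. Moreover, for every $\eta\in(0,1)$,
\begin{equation}\label{e:interp}
h_k(y)\le C_\eta\min\big(\PP(Y_k\ge y),\PP(Y_k\le y)\big)^{1-\eta}.
\end{equation}
\end{prop}

\begin{proof}
The proof has three steps.

\step{1}{Regularity of $h_k$.}
Lemma~\ref{l:decay} gives
\begin{equation}\label{e:cf}
|\EE e^{itY_k}|\le Ce^{-c|t|^\alpha}\qquad\text{for }|t|\le\pi k^{2\theta}.
\end{equation}
By Fourier inversion, $h_k$ is the restriction of a smooth function whose $j$-th derivative is bounded by a constant $C_j$, for every $j\ge0$. Taking a $j$-th difference with lattice step $\delta$, we obtain
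\[
h_k(y)\le C_j\delta^j+2^j\sum_{i=1}^jh_k(y+i\delta).
\]
Let $P=\PP(Y_k\ge y)$. Averaging over the lattice points $\delta\in(0,P^{1/(j+1)}]$ gives $h_k(y)\le C_j'P^{j/(j+1)}$. If there is no such point, this bound follows from $h_k(y)\le k^{2\theta}P$. The left tail is treated with negative steps. This proves \eqref{e:interp}.

\step{2}{A rate of convergence for $\tau_k$.}
By Theorem~\ref{t:prev}, $U_k=\tau_k/k^{2\theta}\to X^{-2\theta}$ almost surely. Let $\delta\in(0,1)$. Let $\psi$ be a $C^2$ function vanishing on $[\log(2/\delta),\infty)$, with $|\psi|,|\psi'|,|\psi''|\le1$. We claim that
\begin{equation}\label{e:rate}
|\EE\psi(\log U_k)-\EE\psi(\log X^{-2\theta})|\le C\delta^{-1/2}k^{-\eps_0}.
\end{equation}
Write $\psi_k(n)=\psi(\log(n/k^{2\theta}))$ and $\psi_k'(n)=\psi'(\log(n/k^{2\theta}))$. We have $L_n=k$ exactly when $\tau_k\le n<\tau_{k+1}$. So Taylor's formula gives
\begin{align*}
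\EE[\psi_{k+1}(\tau_{k+1})-\psi_{k+1}(\tau_k)]&=\sum_n\frac{\PP(L_n=k)}n\big(\psi_k'(n)+O(1/k)\big),\\
\EE[\psi_{k+1}(\tau_k)-\psi_k(\tau_k)]&=-\frac1{\alpha k}\sum_n\PP(\tau_k=n)\,\psi_k'(n)+O(k^{-2}),
\end{align*}
where both sums run over $k\le n\le Ck^{2\theta}/\delta$. In this range $1/n\le C\delta^{-1/2}k^\theta r_n$. By \eqref{e:tau}, the sum of the two lines has modulus at most
\[
C\delta^{-1/2}k^\theta\,\EE\big[\,|1-K/(\alpha k)|+1/k\,;L=k\big]+Ck^{-2}\le C\delta^{-1/2}k^{-1-\eps_0}.
\]
Here we used \eqref{e:input} and Lemma~\ref{l:power}. Summing these increments proves \eqref{e:rate}.

\step{3}{Conclusion.}
Let $|\varphi|\le1$. Multiply \eqref{e:tau} by $r_n\varphi(n/k^{2\theta})$ and sum over $n$. Using \eqref{e:input} and Lemma~\ref{l:power} again, we find
\begin{equation}\label{e:bias}
\EE\varphi(Y_k)=\EE[U_k^{-1/2}\varphi(U_k)]/(\sqrt\pi A)+O(k^{-\eps_0}).
\end{equation}
In particular $\PP(Y_k\ge1/\delta)\le C(\delta^{1/2}+k^{-\eps_0})$, while $\PP(Y_k\le\delta)\le C\delta$ by Step 1. So $(Y_k)$ is tight in $(0,\infty)$. Taking $\varphi$ continuous with compact support identifies the limit as \eqref{e:Y}, which must have mass one.

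Let $\chi$ be a cutoff equal to $1$ on $[\delta,1/\delta]$ and to $0$ outside $[\delta/2,2/\delta]$, with bounded derivatives in the variable $\log y$. Apply \eqref{e:bias} to $\varphi(y)=e^{ity}\chi(y)$. The function $s\mapsto e^{-s/2}\varphi(e^s)$ has $C^2$ norm at most $C(1+t^2)\delta^{-3/2}$. Hence \eqref{e:rate} gives
\[
|\EE e^{itY_k}-\EE e^{itY}|\le C\delta^{1/2}+C(1+t^2)\delta^{-2}k^{-\eps_0}\le C(1+t^2)k^{-\eps_0/5}
\]
for $\delta=k^{-2\eps_0/5}$. The bound \eqref{e:cf} also holds for $Y$, for all $t$, so $h$ is smooth with bounded derivatives. Taking the geometric mean of the two bounds and inverting the Fourier transform finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:llt}(a)]
By \eqref{e:Y}, the variable $X$ has the smooth density
\begin{equation}\label{e:fh}
f(x)=2\theta\sqrt\pi A\,x^{-1-3\theta}\,h(x^{-2\theta}).
\end{equation}
For $k\le n$, Bayes' formula and Lemma~\ref{l:power} give
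\begin{equation}\label{e:bayes}
n^\alpha\PP(L_n=k)=\frac{n^\alpha q_k}{r_nk^{2\theta}}\,h_k(x^{-2\theta})
=(1+O(k^{-\eps_0}))\,2\theta\sqrt\pi A\,x^{-1-3\theta}\,h_k(x^{-2\theta}).
\end{equation}
For a small $\eta>0$, Proposition~\ref{p:size} settles the range $n^{-\eta}\le x\le n^\eta$.

Outside this range, both terms in the theorem are polynomially small. For $x\ge n^\eta$, we have $f(x)\le C/x$, and $r_n\PP(L_n=k)\le e\,q_k(e^{-1/n})\le Ce^{-cx}$ by Lemma~\ref{l:decay}. For $x\le n^{-\eta}$, Lemma~\ref{l:exp} bounds $\PP(L_n=k)$. Since $h$ is Lipschitz, the same lemma gives $h(y)^2\le C\,\PP(Y\ge y)\le Ce^{-cy}$, which bounds $f(x)$.
\end{proof}

The positivity of $f$ is proved in Section~\ref{s:dev}.

\section{The law of $X$ and the limiting equation}\label{s:law}

Put $M(\xi)=\EE e^{\xi Y}$ and $\nu(\mathrm dt)=\mathrm dt/(2\sqrt\pi\,t^{3/2})$ on $(0,\infty)$. Near $z=1$ we expand
\[
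Q_k(z)=-\sum_{j\ge0}W_{k,j}(z-1)^j,\qquad W_{k,0}=-Q_k,\qquad W_{k,j}=\EE\Big[\binom Nj;L\le k\Big]\quad(j\ge1).
\]
For $j\ge1$, Lemma~\ref{l:exp} and dominated convergence give
\begin{equation}\label{e:b}
\frac{W_{k,j}}{k^{\beta_j}}\ \longrightarrow\ \frac1{j!}\int t^j\,\PP(t^\alpha X\le1)\,\nu(\mathrm dt)=\frac{\EE[X^{-\beta_j}]}{\sqrt\pi\,(2j-1)\,j!}=:b_j.
\end{equation}
For $j=0$ the last fraction is $b_0=-A$, and this is again the limit of the left side.

\subsection{Moments and density}

\begin{proof}[Proof of Theorem~\ref{t:law}]
The existence of $A$ is Lemma~\ref{l:power}.

\step{1}{The moments.}
Take the coefficient of $(z-1)^j$ in \eqref{e:Q}, with $j\ge1$, and divide by $k^{1+(2j-2)\theta}$. Every $\beta_i$ exceeds $-1$, and $\beta_i+\beta_l=(2j-2)\theta\ge0$ when $i+l=j$. So the sums converge to beta integrals, and we obtain
\begin{equation}\label{e:brec}
\sum_{i+l=j}\gamma_{i,l}\,b_ib_l=-\mathbf 1_{j=1}.
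\end{equation}
Hence $a_j=-A^{2j-1}b_j$, which is \eqref{e:moments}. Equivalently, $m_j=\EE[(A^2Y)^j]/j!$.

\step{2}{Exponential decay of $h$.}
By Step 1, $\rho$ is both the abscissa of convergence of $M$ and the radius of convergence of $\sum b_j\lambda^j$. Letting $k\to\infty$ in Lemma~\ref{l:exp} gives $\sum_{j\ge1}b_jA^{2j}\le A$, so $\rho\ge A^2$. For $j\ge2$ we have $\gamma_{0,j}\le Cj^\theta$, so \eqref{e:brec} gives
\[
b_j\ge\frac c{j-1}\sum_{0<i<j}b_ib_{j-i}.
\]
By induction $b_j\ge c^{j-1}b_1^j$, and so $\rho<\infty$.

The function $M$ is bounded on every half-plane $\re\xi\le\rho'$ with $\rho'<\rho$, and it decays faster than any power on the imaginary axis. The Phragm\'en--Lindel\"of theorem for a strip \cite[\S5.65]{Titchmarsh} gives
\begin{equation}\label{e:strip}
|M(\xi)|\le C_{j,\rho'}(1+|\xi|)^{-j}\qquad\text{for all }j\ge0\text{ and }0\le\re\xi\le\rho'<\rho.
\end{equation}
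By Fourier inversion, every derivative of $h$ is $O(e^{-\rho'y})$.

\step{3}{The Laguerre expansion.}
Let $\tilde h$ be the density of $A^2Y$. Since $\rho\ge A^2$, all derivatives of $e^{u/2}\tilde h(u)$ decay exponentially. The functions $e^{-u/2}\mathcal L_n(u)$ are bounded by $1$ and form an orthonormal basis of $L^2(0,\infty)$. They are eigenfunctions of $v\mapsto-(uv')'+uv/4$, with eigenvalues $n+\frac12$; see \cite{Szego}.

The coefficients of $e^{u/2}\tilde h(u)$ in this basis are $\EE\mathcal L_n(A^2Y)=e_n$. Repeated integration by parts shows that they decay faster than any power. Thus $\tilde h(u)=e^{-u}\sum e_n\mathcal L_n(u)$, with partial sums bounded by $Ce^{-u/2}$. The formula for $f$ now follows from \eqref{e:fh}.

Finally, $\EE X=\sqrt\pi A\,\EE[Y^{1/2-\alpha}]$ by \eqref{e:Y}. We integrate term by term, using
\[
\int_0^\infty u^se^{-u}\mathcal L_n(u)\dd u=\frac{\Gamma(1+s)\Gamma(n-s)}{\Gamma(-s)\,n!}
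\]
with $s=\frac12-\alpha\in(-\frac12,0)$.
\end{proof}

\subsection{The limiting equation and a comparison lemma}

For $\lambda\in\mathbb C$ and $x>0$ with $x^{2\theta}\re\lambda<\rho$, define
\[
\cQ_\lambda(x)=Ax^{-\theta}-\int(e^{\lambda t}-1)\,\PP(t^\alpha X\le x)\,\nu(\mathrm dt),\qquad
g_\lambda(x)=\theta Ax^{-1-\theta}M(\lambda x^{2\theta}).
\]
For small $\lambda$ we have $\cQ_\lambda(x)=-\sum_{j\ge0}b_j\lambda^jx^{\beta_j}$. Equation \eqref{e:brec} also holds for $j=0$, where it reduces to \eqref{e:theta}. Comparing coefficients gives
\begin{equation}\label{e:riccati}
\cQ_\lambda'=-g_\lambda,\qquad p\,(\cQ_\lambda*\cQ_\lambda)'+\bp\,\cQ_\lambda^2=-\lambda,
\end{equation}
where $*$ is now convolution on $(0,\infty)$. Both identities extend to all admissible $\lambda$ by analyticity.

Write the convolution as twice an integral over $(0,x/2)$. Differentiating twice and integrating by parts, we find
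\[
-\tfrac12(\cQ_\lambda*\cQ_\lambda)''(x)=\cQ_\lambda(x/2)\,g_\lambda(x)+\int_0^{x/2}g_\lambda(y)\big(g_\lambda(x)-g_\lambda(x-y)\big)\dd y.
\]
Let $\mu=\re\lambda$, and note that $(\cQ_\lambda-\cQ_\mu)(x/2)=\int_0^{x/2}(g_\mu-g_\lambda)$. The derivative of \eqref{e:riccati} therefore reads
\begin{equation}\label{e:main}
\bp\,\cQ_\lambda(x)+p\,\cQ_\mu(x/2)=p\int_0^{x/2}\Big(\frac{g_\lambda(y)g_\lambda(x-y)}{g_\lambda(x)}-g_\mu(y)\Big)\dd y
\qquad\text{if }g_\lambda(x)\ne0.
\end{equation}
The integrand is $O(y^{-\theta})$ near $0$.

\begin{lem}[Comparison lemma]\label{l:comp}
Let $\lambda=\mu+i\omega$ with $\omega\ne0$, and let $I=\{x>0:\mu x^{2\theta}<\rho\}$. Let $w$ be positive and locally Lipschitz on $I$, with $w=1$ on some interval $(0,x_1]$. Suppose that for all $x>x_1$ in $I$,
\begin{multline}\label{e:comp}
p\int_0^{x/2}\frac{g_\mu(y)g_\mu(x-y)}{g_\mu(x)}\Big(\frac{w(y)w(x-y)}{w(x)}-1\Big)\dd y\\
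<\bp\int e^{\mu t}(1-\cos\omega t)\,\PP(t^\alpha X\le x)\,\nu(\mathrm dt).
\end{multline}
Then $|g_\lambda|<wg_\mu$ on $I$.
\end{lem}

\begin{proof}
Since $Y$ has a density, $|g_\lambda|<g_\mu$. So if the claim fails, there is a first point $x$ with $|g_\lambda(x)|=w(x)g_\mu(x)$, and $x>x_1$. Subtract \eqref{e:main} for $\mu$ from \eqref{e:main} for $\lambda$, and take real parts. On the left we get the right side of \eqref{e:comp}. On the right we get at most the left side of \eqref{e:comp}. This is a contradiction.
\end{proof}

\section{The right tail via a square-root singularity}\label{s:right}

In this section $g=g_{-1}$, and $\Psi(s)=p\int_0^\infty(e^{sx}-1)g(x)\dd x$.

\begin{lem}[Asymptotics of the Laplace transform]\label{l:kappa}
There is a unique $\kappa>0$ with $\Psi(\kappa)=1$, and $g(x)\sim Cx^{-3/2}e^{-\kappa x}$ as $x\to\infty$. Equivalently,
\begin{equation}\label{e:Mneg}
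M(-\lambda)\sim C'\lambda^{(1-\alpha)/2}e^{-\kappa\lambda^\alpha}\qquad\text{as }\lambda\to+\infty.
\end{equation}
\end{lem}

\begin{proof}
Since $\int(1-e^{-t})\,\nu(\mathrm dt)=1$, the function $G=\cQ_{-1}-1$ satisfies $G(x)=\int_x^\infty g$. It decays exponentially by Lemma~\ref{l:decay}, and $\Psi(s)=ps\int_0^\infty e^{sx}G(x)\dd x$.

\step{1}{The singularity.}
Equation \eqref{e:riccati} becomes $p(G*G)'+2G+\bp G^2=0$. So $p\,(G*G)(x)=\int_x^\infty(2G+\bp G^2)$. Taking Laplace transforms gives
\begin{equation}\label{e:Delta}
(1-\Psi(s))^2=\Delta(s):=1-2ps\int_0^\infty G+p\bp s\int_0^\infty(e^{sx}-1)G(x)^2\dd x
\end{equation}
for $0<\re s<\kappa$, where we define $\kappa>0$ as the abscissa of convergence of $\Psi$.

For real $s>0$ we have $p(e^{sx}-1)G(x)\le\Psi(s)$. Inserting this in \eqref{e:Delta} gives $\Psi(s)\le2+Cs$ on $(0,\kappa)$. Hence $\kappa<\infty$, since otherwise $\Psi$ would grow at least exponentially. It also follows that $\Psi(\kappa)<\infty$, and so $G(x)=O(e^{-\kappa x})$ at infinity. Thus $\Delta$ is holomorphic for $\re s<2\kappa$.

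The Laplace transform of a positive function is singular at its abscissa of convergence. So $\Delta$ has no holomorphic square root near $\kappa$, which means that it vanishes there to odd order. Since $\Delta''(\kappa)>0$, this zero is simple. In particular $\Psi(\kappa)=1$, and uniqueness follows from monotonicity.

\step{2}{Analytic continuation.}
For $0<\re s\le\kappa$ and $s\ne\kappa$,
\[
\re(1-\Psi(s))=p\int_0^\infty(e^{\kappa x}-\re e^{sx})g(x)\dd x>0.
\]
For $s=\kappa+i\omega$ with $|\omega|\ge1$, this is at least $c|\omega|^\theta$. In the strip $0\le\re s\le3\kappa/2$, we have $\Delta(s)=O(1+|s|^{2\theta})$ and $\Delta'(s)=O(1+|s|)$. Since $2\theta>1$, the function $\Delta$ has finitely many zeros in that strip. So for some small $\eta>0$, it has no zero in the simply connected domain
\[
\{0<\re s<\kappa+2\eta\}\setminus[\kappa,\infty).
\]
The function $\Psi=1-\sqrt\Delta$ extends to this domain and is $O(1+|s|^\theta)$ there.

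\step{3}{Inversion.}
For $x>0$, Laplace inversion gives the absolutely convergent integral
\[
H(x):=\int_x^\infty G=\frac1{2\pi i}\int_{\re s=\kappa/2}\frac{\Psi(s)}{ps^2}\,e^{-sx}\dd s.
\]
Move the contour to $\re s=\kappa+\eta$, going around the cut. We get
\[
H(x)=\int_\kappa^{\kappa+\eta}\frac{\sqrt{|\Delta(t)|}}{\pi pt^2}\,e^{-tx}\dd t+R(x),\qquad R(x)=O(e^{-(\kappa+\eta)x}).
\]
Every derivative of $R$ is bounded on $[1,\infty)$, because $H''=g$ and $\lambda^jM^{(j)}(-\lambda)\le j!$. Apply the Landau--Kolmogorov inequality $\|R''\|_\infty\le C_j\|R\|_\infty^{1-2/j}\|R^{(j)}\|_\infty^{2/j}$ on $[x,\infty)$, with $j$ large. It gives $R''(x)=O(e^{-(\kappa+\eta/2)x})$. As $\kappa$ is a simple zero of $\Delta$, the second derivative of the integral term is equivalent to $Cx^{-3/2}e^{-\kappa x}$.
\end{proof}

\begin{proof}[Proof of \eqref{e:right}]
We prove a local central limit theorem for exponential tilts of $Y$.

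By Lemma~\ref{l:kappa}, $g(x)\asymp(x^{-1-\theta}+x^{-3/2})e^{-\kappa x}$ on $(0,\infty)$. So $g(y)g(x-y)/g(x)\le C(y^{-1-\theta}+y^{-3/2})$ for $y\le x/2$. We apply Lemma~\ref{l:comp} with $\mu=-1$ and
\[
x_1=m=\min(1,|\omega|^{-\alpha}),\qquad w(x)=\exp\big(-\eta\min(1,\omega^2)(x/m-1)_+\big).
\]
By \eqref{e:psi}, the left side of \eqref{e:comp} is at most $C\eta\min(1,\omega^2)m^{-\theta}$ for $\eta\le1$. Restricting to $t\le cm^{2\theta}$, the right side is at least $c\,\omega^2m^{3\theta}=c\min(1,\omega^2)m^{-\theta}$. So the lemma applies for a small $\eta$ independent of $\omega$. It gives
\begin{equation}\label{e:tilt}
|M(-\lambda+i\omega\lambda)|\le CM(-\lambda)\exp\big(-c\lambda^\alpha\min(\omega^2,|\omega|^\alpha)\big)\qquad(\lambda>0).
\end{equation}

Let $Y^\lambda$ have density $e^{-\lambda y}h(y)/M(-\lambda)$, and set
\[
y_\lambda=\alpha\kappa\lambda^{\alpha-1},\qquad s_\lambda^2=\alpha(1-\alpha)\kappa\lambda^{\alpha-2},\qquad Z_\lambda=(Y^\lambda-y_\lambda)/s_\lambda.
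\]
For every real $t$, \eqref{e:Mneg} and Taylor's formula give
\[
\EE e^{-tZ_\lambda}=e^{ty_\lambda/s_\lambda}\,\frac{M(-\lambda-t/s_\lambda)}{M(-\lambda)}\longrightarrow e^{t^2/2}\qquad\text{as }\lambda\to\infty.
\]
So $Z_\lambda$ converges in law to a standard Gaussian. By \eqref{e:tilt}, $|\EE e^{itZ_\lambda}|\le Ce^{-c|t|^\alpha}$ for $\lambda\ge1$. Hence the density of $Z_\lambda$ at $0$ tends to $1/\sqrt{2\pi}$, that is,
\[
h(y_\lambda)\sim\frac{M(-\lambda)e^{\lambda y_\lambda}}{\sqrt{2\pi}\,s_\lambda}\sim C\lambda^{3/2-\alpha}e^{-(1-\alpha)\kappa\lambda^\alpha}.
\]
Substituting $y_\lambda=x^{-2\theta}$ in \eqref{e:fh} gives \eqref{e:right}.
\end{proof}

\section{The left tail via blow-up}\label{s:left}

We show that $M$ blows up at $\rho$, find the rate on the real axis, and then bound $M$ near the whole line $\re\xi=\rho$.

\begin{lem}[Blow-up and discrete exponential moments]\label{l:blow}
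We have $\sum_{j\ge1}b_j\rho^j=\infty$. Moreover, for every $\lambda\in(0,\rho)$ there is $C$ such that, for all large $m$ and all $k\le m$,
\[
\EE[e^{\lambda N/m^{2\theta}}-1;L\le k]\le Ck^\theta m^{-2\theta}.
\]
\end{lem}

\begin{proof}
Take the difference in $k$ of \eqref{e:Q}, and then the coefficient of $(z-1)^j$ with $j\ge2$. For $l,l'\ge1$, the sequences $W_{\cdot,l}$ are non-negative and non-decreasing, so $\nabla(W_{\cdot,l}*W_{\cdot,l'})_k\le W_{k,l}W_{k,l'}$. We obtain
\begin{equation}\label{e:W}
W_{k,j}\le\sum_{0<i<k}q_iW_{k-i,j}+\frac1{2p}\sum_{0<l<j}W_{k,l}W_{k,j-l}.
\end{equation}
Let $k_0\ge J\ge2$ be integers, let $\bar k=k+k_0$, and put $S_j=\sup_kW_{k,j}/\bar k^{\beta_j}$ for $j\ge1$. By \eqref{e:b}, $S_j$ decreases to $b_j$ as $k_0\to\infty$. For $j>J$,
\[
\sum_{0<i<k}q_i(1-i/\bar k)^{\beta_j}\le1-c\sum_{i\ge\bar k/J}q_i\le1-c(J/\bar k)^\theta.
\]
Since $\beta_l+\beta_{j-l}=\beta_j-\theta$, induction on $k$ in \eqref{e:W} gives
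\[
S_j\le C_0J^{-\theta}\sum_{0<l<j}S_lS_{j-l}\qquad(j>J),
\]
where $C_0$ depends only on $p$.

Suppose that $\lambda'>0$ and $J$ satisfy
\begin{equation}\label{e:crit}
\sum_{j=1}^Jb_j\lambda'^j<J^\theta/(4C_0).
\end{equation}
For $k_0$ large, the same holds with $S_j$ in place of $b_j$. The partial sums $P_n=\sum_{j=1}^nS_j\lambda'^j$ then satisfy $P_n\le J^\theta/(4C_0)+C_0J^{-\theta}P_{n-1}^2$. By induction they are all at most $J^\theta/(2C_0)$.

If $\sum b_j\rho^j$ were finite, \eqref{e:crit} would hold for a large $J$ and some $\lambda'>\rho$. Then $\sum b_j\lambda'^j$ would converge, which is impossible. This proves the first claim.

For the second claim, take $\lambda<\lambda'<\rho$, so that \eqref{e:crit} holds for a large $J$. For large $m$ we have $e^{\lambda/m^{2\theta}}-1\le\lambda'/\bar m^{2\theta}$. The expectation is then at most $\sum_jS_j\lambda'^j\bar k^{\beta_j}\bar m^{-2j\theta}\le C\bar k^\theta\bar m^{-2\theta}$.
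\end{proof}

\begin{lem}[The blow-up rate]\label{l:rate}
Let $B=(2\theta\rho)^{1+\theta}/|\cos\pi\theta|$. Then $M(\xi)\sim B(\rho-\xi)^{-1-\theta}$ as $\xi\to\rho$ in any sector $|\arg(\rho-\xi)|\le\pi/2-\eta$ with $\eta>0$.
\end{lem}

\begin{proof}
On $(0,1)$, let $V=-\cQ_\rho$ and $g=g_\rho=V'>0$. By Lemma~\ref{l:blow}, $V(x)\to\infty$ as $x\to1$. Fix $y_0\in(0,1/4)$ with $V>0$ on $[1-2y_0,1)$.

\step{1}{A monotone form of the equation.}
For $y\le x/2$ we have $g(x-y)\le2^{1+\theta}g(x)$ and $g(y)=\theta Ay^{-1-\theta}+O(y^{\theta-1})$. So \eqref{e:main} gives, as $x\to1$,
\begin{equation}\label{e:I}
\bp V(x)=p\theta A\,\mathcal I(u_x)+O(1),
\end{equation}
where
\[
u_x(y)=\frac{V(x)-V(x-y)}{g(x)},\qquad \mathcal I(u)=\int_0^{y_0}\frac{1-u'(y)}{y^{1+\theta}}\dd y.
\]
For smooth $u$ with $u(0)=0$ and $u'(0)=1$, integration by parts gives
\[
\mathcal I(u)=\frac{y_0-u(y_0)}{y_0^{1+\theta}}+(1+\theta)\int_0^{y_0}\frac{y-u(y)}{y^{2+\theta}}\dd y.
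\]
So $\mathcal I$ is decreasing on such functions.

\step{2}{Running extrema.}
For $\beta>0$, let $R_\beta=g/V^{1+1/\beta}=-\beta(V^{-1/\beta})'$. Suppose that the maximum of $R_\beta$ on $[x-y_0,x]$ is attained at $x$, and put $\ell=\beta V(x)/g(x)$. Integrating, we get $V(x-y)\ge V(x)(1+y/\ell)^{-\beta}$ for $y\le y_0$. By Step 1,
\[
\mathcal I(u_x)\ge\int_0^{y_0}\frac{1-(1+y/\ell)^{-1-\beta}}{y^{1+\theta}}\dd y=\mathcal J(\beta)\ell^{-\theta}+O(1),
\qquad \mathcal J(\beta)=\frac{\Gamma(1-\theta)\Gamma(1+\beta+\theta)}{\theta\,\Gamma(1+\beta)}.
\]
Now $\ell^{-\theta}=\beta^{-\theta}R_\theta(x)^\theta V(x)$. So along such points $x\to1$, equation \eqref{e:I} gives
\begin{equation}\label{e:R}
R_\theta(x)^\theta\le\Lambda(\beta)+o(1),\qquad\Lambda(\beta)=\frac{\bp\beta^\theta}{p\theta A\mathcal J(\beta)}.
\end{equation}
The reverse inequality holds along points $x$ at which the minimum of $R_\beta$ on $[x-y_0,x]$ is attained.

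\step{3}{The limit of $R_\theta$.}
Let $\beta>\theta$, and let $x'$ maximize $R_\beta$ on $[1-2y_0,x]$. Then
\[
R_\theta(x)\le R_\beta(x')V(x)^{1/\beta-1/\theta}\le R_\theta(x').
\]
Let $x\to1$ along a sequence. If $x'$ stays away from $1$, the middle term tends to $0$. If $x'\to1$, then \eqref{e:R} applies at $x'$. Hence $\limsup R_\theta^\theta\le\Lambda(\beta)$. For $\beta<\theta$, the same argument with minimizers gives $\liminf R_\theta^\theta\ge\Lambda(\beta)$.

Letting $\beta\to\theta$ shows that $R_\theta^\theta\to\Lambda(\theta)$. Integrating, we get $V(x)\sim V_0(1-x)^{-\theta}$ and $g(x)\sim\theta V_0(1-x)^{-1-\theta}$, where
\[
V_0=\frac{p\theta A\mathcal J(\theta)}{\bp}=-A\,\frac{\Gamma(1-2\theta)\Gamma(1+2\theta)}{\Gamma(1-\theta)\Gamma(1+\theta)}=\frac A{|\cos\pi\theta|}.
\]
Here we used \eqref{e:theta} and the reflection formula. This is the claim for real $\xi$.

Since $|M(\xi)|\le M(\re\xi)$, the functions $\zeta\mapsto\delta^{1+\theta}M(\rho-\delta\zeta)$ are locally bounded in $\re\zeta>0$ as $\delta\to0$. By Vitali's theorem they converge locally uniformly to $B\zeta^{-1-\theta}$. This gives the claim in sectors.
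\end{proof}

\begin{lem}[A bound up to the critical line]\label{l:line}
For $\rho/2\le\re\xi<\rho$, we have $|M(\xi)|\le C|\rho-\xi|^{-1-\theta}$.
\end{lem}

\begin{proof}
Let $\lambda=\rho+i\omega$. It suffices to prove that
\begin{equation}\label{e:goal}
|g_\lambda(x)|\le C(1-x+|\omega|)^{-1-\theta}\qquad\text{for }1/4\le x<1.
\end{equation}
The case $\omega=0$ follows from Lemma~\ref{l:rate}.

\step{1}{A criterion that rules out blow-up.}
There is $\delta_0>0$, independent of $\omega$, with the following property. Let $\delta\le\delta_0$ and $S=\sup_{[1/4,1-\delta]}|g_\lambda|$. If
\begin{equation}\label{e:small}
\delta S+\int_{1/4}^{1-\delta}|g_\lambda|\le\delta_0\,\delta^{-\theta},
\end{equation}
then $|g_\lambda|<2S$ on $[1/4,1)$.

Indeed, $S>0$ by analyticity. Suppose that $x>1-\delta$ is the first point of $[1/4,1)$ with $|g_\lambda(x)|=2S$. The real part of \eqref{e:main} gives
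\[
-\bp\re\cQ_\lambda(x)\ge p\,\cQ_\rho(x/2)+p\int_0^{x/2}g_\rho(y)\Big(1-\frac{|g_\lambda(x-y)|}{2S}\Big)\dd y\ge c\delta^{-\theta}-C,
\]
because the bracket is non-negative, and is at least $1/2$ for $y\ge\delta$. On the other hand, $\re\cQ_\lambda(1/4)\ge\cQ_\rho(1/4)$, so
\[
-\re\cQ_\lambda(x)\le C+\int_{1/4}^x|g_\lambda|\le C+2\delta_0\delta^{-\theta}.
\]
These two bounds are incompatible if $\delta_0$ is small.

\step{2}{Small frequencies.}
Let $\eta\in(0,1)$ and $\delta=\eta|\omega|$. For $x\le1-|\omega|$, the bound \eqref{e:goal} follows from $|g_\lambda|\le g_\rho$. For $1-|\omega|\le x\le1-\delta$, the point $\xi=\lambda x^{2\theta}$ lies in a sector that depends only on $\eta$. So Lemma~\ref{l:rate} gives $|M(\xi)|\le2B|\rho-\xi|^{-1-\theta}$ once $|\omega|\le\omega_0(\eta)$, where we may take $\omega_0\le\delta_0$.

Thus \eqref{e:goal} holds on $[1/4,1-\delta]$ with a constant independent of $\eta$. The left side of \eqref{e:small} is then at most $C|\omega|^{-\theta}=C\eta^\theta\delta^{-\theta}$. We fix $\eta$ so small that Step 1 applies. This proves \eqref{e:goal} for $|\omega|\le\omega_0$.

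\step{3}{The other frequencies.}
Let $|\omega|\ge\omega_0$ and $d=4/\omega_0$. The integral of $1-\cos\omega t$ over any interval of length $d$ is at least $d/2$. The function $t^{-3/2}\PP(t^\alpha X\le x)$ is non-increasing in $t$. Comparing each interval $[jd,(j+1)d]$ with the next one, we see that the right side of \eqref{e:comp}, for $\mu=\rho$, is at least
\[
c\int_d^\infty e^{\rho t}\,\PP(t^\alpha X\le x)\,\nu(\mathrm dt)\ge c\,(-\cQ_\rho(x)-C)\ge c(1-x)^{-\theta}
\]
for $x\ge x_1$. Here $x_1\in(1/2,1)$ does not depend on $\omega$.

Take $w(x)=\min\big(1,\frac{1-x}{1-x_1}\big)^{\eta'}$ with $0<\eta'\le\theta/2$. The left side of \eqref{e:comp} is at most
\[
C\int_0^\infty y^{-1-\theta}\Big(\Big(1+\frac y{1-x}\Big)^{\eta'}-1\Big)\dd y\le C\eta'(1-x)^{-\theta}.
\]
For a small $\eta'$, Lemma~\ref{l:comp} gives $|g_\lambda(x)|\le C(1-x)^{\eta'-1-\theta}$ on $[1/4,1)$. So \eqref{e:small} holds for one fixed $\delta$ and all $|\omega|\ge\omega_0$. For this $\delta$, we have $S\le C|\omega|^{-2}$ by \eqref{e:strip}. Step 1 now gives \eqref{e:goal}.
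\end{proof}

\begin{proof}[Proof of \eqref{e:left}]
Fourier inversion on the line $\re\xi=\rho-1/y$ gives
\[
e^{\rho y}y^{-\theta}h(y)=\frac1{2\pi}\int_{\mathbb R}y^{-1-\theta}M\Big(\rho-\frac{1+it}y\Big)e^{1+it}\dd t.
\]
By Lemmas~\ref{l:rate} and~\ref{l:line} and dominated convergence, as $y\to\infty$ this tends to
\[
\frac B{2\pi}\int_{\mathbb R}(1+it)^{-1-\theta}e^{1+it}\dd t=\frac B{\Gamma(1+\theta)}.
\]
Now apply \eqref{e:fh}. This completes the proof of Theorem~\ref{t:tails}.
\end{proof}

\section{Deviations in the whole range $1\ll k\ll n$}\label{s:dev}

It remains to prove Theorem~\ref{t:llt}(b) and the positivity of $f$. Asymptotic statements involving $x=k/n^\alpha$ are made under the assumptions $k\to\infty$ and $k/n\to0$.

\subsection{Upper bounds}

\begin{prop}[Sharp exponential moments]\label{p:sharp}
The following hold.
\begin{enumerate}
\item[(i)] For $\lambda\in(0,\rho)$, we have $\limsup_{m\to\infty}\EE e^{\lambda Y_m}<\infty$.
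\item[(ii)] For $\sigma\in(0,\kappa)$, we have $\phi_k(e^{-s})\le Ce^{-\sigma ks^\alpha}$ for all $k$ and all sufficiently small $s>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $z=e^{\lambda/m^{2\theta}}$ and $u_k=(k/m)^{2\theta}$. For large $m$ and $k\le m$, Lemma~\ref{l:blow} gives
\[
D_k(z)/D_k(1)\ge1-Cu_kk^{-\theta}>0,\qquad\phi_1(z)\le1+Cu_1.
\]
By concavity, $u_k-u_i-u_{k-i}\ge cu_ki/k$ for $i\le k/2$. Fix $J\ge2$. For large $m$ and $2\le k\le m$, we get
\[
1-\sum_i\varpi_k(i)e^{-J(u_k-u_i-u_{k-i})}\ge c\sum_{i\le k/2}i^{-1-\theta}\min(1,Ju_ki/k)\ge cJ^\theta u_kk^{-\theta},
\]
with $c$ independent of $J$. For the last inequality, keep the terms $i\le k/J$ if $k\ge J$, and use $Ju_k\le1$ if $k<J$. If $J$ is large, induction in \eqref{e:phi} gives $\phi_k(z)\le e^{Ju_k}$ for all $k\le m$. Take $k=m$.

(ii) Let $z=e^{-s}$, $m=s^{-\alpha}$ and $v_k=q_k(z)e^{\sigma k/m}$. Fix $R\ge1$. Since $Y_k\to Y$ in law,
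\[
v_k/q_k=e^{\sigma k/m}M(-(k/m)^{2\theta})+o(1)\qquad\text{as }s\to0,
\]
uniformly in $k\le Rm$. By \eqref{e:Mneg}, there is a constant $C_1$, independent of $R$, such that $v_k\le C_1k^{-1-\theta}$ for all $k\le Rm$ once $s$ is small.

We extend this bound to $k>Rm$ by induction. By \eqref{e:q} and the induction hypothesis,
\[
D_k(z)v_k\le C_1k^{-1-\theta}\,p\sum_{i\le k/2}v_i\Big(1+\frac{Ci}k\Big)
\le C_1k^{-1-\theta}\Big(p\sum_{i\le Rm}v_i+CC_1(Rm)^{-\theta}\Big).
\]
Since $\sum_iq_i(z)=1-\sqrt{1-z}$, we have $D_k(z)\ge p+\bp\sqrt{1-z}$. Treating $\sum_{i\le Rm}q_i(z)(e^{\sigma i/m}-1)$ as a Riemann sum, we also have
\[
p\sum_{i\le Rm}v_i\le p-p\sqrt{1-z}+(\Psi(\sigma)+o(1))\,m^{-\theta}.
\]
Now $\sqrt{1-z}\sim m^{-\theta}$ and $\Psi(\sigma)<1$. So the induction closes if we choose $R$ large and then $s$ small.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:llt}(b)]
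If $x\to0$, part (i) gives $\PP(Y_k\ge x^{-2\theta})\le\exp(-(\rho+o(1))x^{-2\theta})$.

If $x\to\infty$, apply part (ii) with $s=(\alpha\sigma k/n)^{1/(1-\alpha)}$, which tends to $0$. For every $k'\ge k$, we get $\PP(N\le n\mid L=k')\le Ce^{sn-\sigma ks^\alpha}$. Letting $\sigma\to\kappa$ gives
\begin{equation}\label{e:chernoff}
\sup_{k'\ge k}\PP(N\le n\mid L=k')\le\exp\big(-(c_++o(1))x^{1/(1-\alpha)}\big).
\end{equation}
In both cases, \eqref{e:interp} and \eqref{e:bayes} give the same exponential bound for $n^\alpha\PP(L_n=k)$.
\end{proof}

We record one more consequence. We have $\PP(L\ge k,N\le2n)\ge cn^{-1/2}\PP(L_n\ge k)$, and $\sqrt n\,Q_{k-1}\le C$ when $x\ge1$. So \eqref{e:chernoff}, applied with $2n$, gives
\begin{equation}\label{e:cum}
\PP(L_n\ge k)\le\exp\big(-(c_++o(1))(2^{-\alpha}x)^{1/(1-\alpha)}\big)\qquad\text{if }x\to\infty.
\end{equation}

\subsection{Lower bounds}

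\begin{lem}[Gluing inequalities]
For positive integers $a,b,d,j,k,n$, we have
\begin{align}
\PP(L_{2a+2d}\ge2k)&\ge c\,(d/a)^{3/2}\,\PP(L_a\ge k)^2&&\text{if }d\le a,\label{e:g1}\\
\PP(L_{2a-d}\le k+j-1)&\ge c\,(d/a)(b/a)^{1/2}\,\PP(L_b\le j)\,\PP(L_a\le k)^2&&\text{if }b+d\le a.\label{e:g2}
\end{align}
Moreover, if $a+b<n$ and $j\le k/2$, then
\begin{equation}\label{e:g3}
\PP(L_n=k)\ge c\,\frac{\sqrt{ab}}{nk}\,\PP(L_b\le j)\,\PP(L_n\le k-j)\,\PP(L_a<k-j,\ L_{n-b}\ge k).
\end{equation}
\end{lem}

\begin{proof}
Pick two distinct uniform leaves of $T_n$ and cut the tree at their branch point. We get a trunk, in which the branch point becomes a marked leaf, and two subtrees. Let $N_0,N_1,N_2$ be their numbers of leaves. For positive $l_0,l_1,l_2$ with sum $n+1$, counting gives
\[
\PP(N_0=l_0,N_1=l_1,N_2=l_2)=\frac{\prod_{i=0}^2l_ir_{l_i}}{\binom n2r_n}\ge\frac c{n\sqrt{l_0l_1}}.
\]
Given the sizes, the three pieces are independent uniform signed trees, and the sign of the branch point is independent of them. Let $L^{(0)},L^{(1)},L^{(2)}$ be their largest sizes of positive sets. If the sign is $\oplus$, then $L_n\ge L^{(1)}+L^{(2)}$. If it is $\ominus$, then
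\[
L_n=\max\big(L',\,L''+\max(L^{(1)},L^{(2)})\big).
\]
Here $L'$ and $L''+1$ are the largest sizes of positive sets of the trunk that avoid and contain the marked leaf, respectively. Both are at most $L^{(0)}$.

For \eqref{e:g1}, require the sign $\oplus$, $N_0\le d$ and $a<N_1\le a+d$. Then $N_2\ge a$, and we conclude by monotonicity of $L_n$ in $n$.

For \eqref{e:g2}, require the sign $\ominus$, $N_0\le b$ and $a-d<N_1\le a$. Then $1\le N_2\le a$, and we conclude in the same way.

For \eqref{e:g3}, require the sign $\ominus$, the sizes $N_0\le b$ and $a<N_1\le n-b$, and the values $L^{(0)}\le j$, $L^{(2)}\le k-j$ and $L^{(1)}=k':=k-L''$. Then $L_n=k$. By \eqref{e:tau}, $\PP(L_l=k')\ge l\,\PP(\tau_{k'}=l)/k$. Since $k-j<k'\le k$,
\[
\sum_{a<l\le n-b}\frac{\PP(L_l=k')}{\sqrt l}\ge\frac{\sqrt a}k\,\PP(a<\tau_{k'}\le n-b)\ge\frac{\sqrt a}k\,\PP(L_a<k-j,\ L_{n-b}\ge k).
\]
Summing over the size of the trunk gives the claim.
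\end{proof}

\begin{proof}[Proof that $f$ is positive]
Fix $x>0$. Apply \eqref{e:g3} with $k=\lfloor xn^\alpha\rfloor$, $j=\lfloor k/2\rfloor$ and $a=b=\lfloor\delta n\rfloor$. By Theorems~\ref{t:llt}(a) and~\ref{t:prev},
\[
f(x)\ge\frac{c\delta}x\,\PP(X\le x/2)^2\,\PP\big((1-\delta)^{-\alpha}x<X<\delta^{-\alpha}x/2\big).
\]
By Theorem~\ref{t:tails}, this is positive for small $\delta$.
\end{proof}

By tightness of $L_n/n^\alpha$, and since $L_1=1$, we can fix $\delta>0$ such that $b(j)=\lceil\delta j^{2\theta}\rceil$ satisfies $\PP(L_{b(j)}\le j)\ge1/2$ for all $j\ge1$.

\begin{lem}[Lower bounds for the two tails]\label{l:lower}
If $x\to\infty$, then $\PP(L_n\ge k)\ge\exp(-(c_++o(1))x^{1/(1-\alpha)})$. If $x\to0$, then $\PP(L_n\le k)\ge\exp(-(\rho+o(1))x^{-2\theta})$.
\end{lem}

\begin{proof}
If $P_{i+1}\ge\gamma8^{-i}P_i^2$ for all $i\ge0$, with $0<\gamma\le1$, then
\begin{equation}\label{e:iter}
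P_i\ge(\gamma P_0/8)^{2^i}.
\end{equation}
Indeed, each term of the sequence $\gamma8^{-i-1}P_i$ is at least the square of the previous one. Fix $\eps\in(0,1/4)$, and then a large number $R$.

\step{1}{The upper tail.}
Choose $I$ with $2^{-I(1-\alpha)}x\in[R,2R]$. Then $2^I\asymp x^{1/(1-\alpha)}=o(n)$. Put
\[
n_0=\Big\lfloor\frac{2^{-I}n}{1+3\eps}\Big\rfloor,\qquad k_0=\lceil2^{-I}k\rceil,\qquad d=\lceil\eps n_0\rceil,\qquad n_{i+1}=2n_i+2d.
\]
Then $n_0\to\infty$, and eventually $n_I\le2^I(n_0+2d)\le n$. By \eqref{e:g1}, we can apply \eqref{e:iter} to $P_i=\PP(L_{n_i}\ge2^ik_0)$, with $\gamma$ depending only on $\eps$ and $p$.

The ratio $x_0=k_0/n_0^\alpha\sim(1+3\eps)^\alpha2^{-I(1-\alpha)}x$ eventually lies in $[R,4R]$. So $P_0=\PP(X\ge x_0)+o(1)$. If $R$ is large enough, \eqref{e:right} gives $\gamma P_0/8\ge\exp(-(c_++\eps)x_0^{1/(1-\alpha)})$ eventually. Hence
\[
\PP(L_n\ge k)\ge P_I\ge\exp\big(-(c_++O(\eps))x^{1/(1-\alpha)}\big).
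\]

\step{2}{The lower tail.}
Let $k_0=\lfloor k/(1+2\eps)\rfloor$, and choose $I$ with $2^{-I}n/k_0^{2\theta}\in[R,2R]$. Put
\begin{gather*}
n_0=\lceil(1+2\eps)2^{-I}n\rceil,\qquad d=\lceil\eps n_0\rceil,\qquad n_{i+1}=2n_i-d,\\
j_i=\lceil\eps2^{-i}k_0\rceil,\qquad k_{i+1}=k_i+j_i-1.
\end{gather*}
Then $k_I\le k$. Eventually $n_I\ge2^I(n_0-d)\ge n$, and $y=n_0/k_0^{2\theta}$ lies in $[R,4R]$.

By \eqref{e:g2} with $b=b(j_i)$, we can apply \eqref{e:iter} to $P_i=\PP(L_{n_i}\le k_i)$, with $\gamma=c_\eps y^{-1/2}$. Also $P_0=\PP(X\le y^{-\alpha})+o(1)$. If $R$ is large enough, \eqref{e:left} gives $\gamma P_0/8\ge e^{-(\rho+\eps)y}$ eventually. Hence
\[
\PP(L_n\le k)\ge P_I\ge\exp\big(-(\rho+O(\eps))x^{-2\theta}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:llt}(b)]
Fix a small $\eps>0$, and apply \eqref{e:g3} with $j=\lceil\eps k\rceil$.

If $x\to0$, take $a=b=b(j)=o(n)$. The last probability in \eqref{e:g3} is at least $\PP(L_a\le j)-\PP(L_{n-b}<k)\ge1/2-o(1)$. So
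\[
n^\alpha\PP(L_n=k)\ge c_\eps\,x^{2\theta-1}\,\PP(L_n\le k-j).
\]

If $x\to\infty$, take $a=\lfloor n/4\rfloor$ and $b=\lfloor\eps n\rfloor$. The first two probabilities on the right of \eqref{e:g3} tend to $1$. The last one is at least $\PP(L_{n-b}\ge k)-\PP(L_a\ge k-j)$. For small $\eps$ we have $2^\alpha(1-\eps)>(1-\eps)^{-\alpha}$. So the subtracted term is negligible, by \eqref{e:cum} and Lemma~\ref{l:lower}. Thus
\[
n^\alpha\PP(L_n=k)\ge c_\eps\,x^{-1}\,\PP(L_{n-b}\ge k).
\]

In both cases we apply Lemma~\ref{l:lower} and let $\eps\to0$. The resulting exponents match the upper bounds, and they match $\log f(x)$ by Theorem~\ref{t:tails}. This completes the proof of Theorem~\ref{t:llt}.
\end{proof}

\end{document}
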